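\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\su}{\mathrm{Supp}\,}

\title{A short proof of the structure theorem\\
for finite-dimensional graded simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bahturin, Sehgal and Zaicev proved that a finite-dimensional algebra over an
algebraically closed field, graded by a group $G$, is graded simple if and
only if it is a matrix algebra, with an induced grading, over a twisted group
algebra of a finite subgroup of $G$. We give a short proof that uses only the
definitions and linear algebra. The matrix units, the unit element and the
graded division algebra all come from one minimal choice of elements in a
minimal graded left ideal. No condition on the characteristic is needed.
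\end{abstract}

\section{Introduction}\label{s1}

Graded simple algebras play the same part among graded algebras as simple
algebras do in Wedderburn's theory. In finite dimension they were described in
\cite{W} for the group of order two and in \cite{BSZ1} for abelian groups. For
an arbitrary group $G$, Bahturin, Sehgal and Zaicev \cite{BSZ} showed that over
an algebraically closed field $F$ they are exactly the algebras
$M_k(F)\otimes F^\sigma[H]$, where $H$ is a finite subgroup of $G$. They
assumed that ${\rm char}\,F$ divides the order of no finite subgroup of $G$.
Their theorem has become a basic tool in the study of graded polynomial
identities; see, for example, \cite{AH}.

The proof in \cite{BSZ} first establishes that the algebra has a unit and that
both it and its identity component are semisimple. It then joins the simple
summands of the identity component by comparing ranks. A shorter route, valid
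in every characteristic, goes through the graded Wedderburn--Artin theorem.
In \cite[Corollary 4.6.7]{NVO} and \cite[Theorem 2.6]{EK} that theorem is
derived from a graded density theorem. The simplest proof known to us is that
of D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu
\cite[Theorem 3.10]{DNN}, who treat rings with a unit and replace density by a
graded form of Rieffel's double centralizer argument \cite{R}. Both routes need
the graded Schur lemma, homogeneous bases of modules over graded division
rings, and the identification of a graded endomorphism ring with a graded
matrix ring.

For algebras without a grading there are also the elementary proofs of
Nicholson \cite{N} and Bre\v{s}ar \cite{B1,B2}. They start from Brauer's lemma,
which finds an idempotent in a minimal left ideal. Bre\v{s}ar then builds
matrix units by induction on corner algebras, and in \cite{B1} a second
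induction shows that a unit exists.

The proof below needs none of these tools. In a minimal graded left ideal we
take as few homogeneous elements $v_1,\ldots,v_k$ as possible whose common left
annihilator is zero. Minimality at once gives elements $u_{ij}$ that send $v_j$
to $v_i$ and annihilate the other $v_l$. Every property required of the
$u_{ij}$ is then checked by applying it to $v_1,\ldots,v_k$.

The statements we prove are known, and so are several of the ingredients.
Shrinking an annihilator by elements of simple modules is a classical way to
show that an algebra modulo its radical is a direct sum of simple modules; see
\cite[Section 3]{L}, where the argument continues with Schur's lemma and
endomorphism rings. The passage from matrix units to a matrix algebra is also
classical (see \cite[Section 2]{B1}), and Theorem \ref{T2} is Theorem 2 of
\cite{BSZ}, with essentially the same proof. Our contribution is to read the
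matrix units and the unit element directly from the minimal family. We have not
seen this done elsewhere.

Section \ref{s2} fixes the terminology. Section \ref{s3} constructs the matrix
units, and Section \ref{s4} treats graded division algebras. The main result,
Theorem \ref{T3}, follows in Section \ref{s5}. Its proof relies on none of the
works cited above.

\section{Preliminaries}\label{s2}

Throughout, $F$ is a field and $G$ is a group with identity element $e$.
Algebras are associative and are not assumed to have a unit. A {\it grading} on
an algebra $R$ is a decomposition into subspaces $R=\bigoplus_{g\in G}R_g$ with
$R_gR_h\subseteq R_{gh}$. The elements of $R_g$ are {\it homogeneous} of degree
$g$, and $\su R=\{g\mid R_g\ne0\}$. A subspace is {\it graded} if it is spanned
by homogeneous elements. Isomorphisms of graded algebras preserve degrees.

We call $R$ {\it graded simple} if $R^2\ne0$ and its only graded two-sided
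ideals are $0$ and $R$. A {\it graded division algebra} is a graded algebra
with $1\ne0$ in which all nonzero homogeneous elements are invertible.

Multiplication by a homogeneous element, on either side, sends different
components into different components. So it has a graded kernel and maps graded
subspaces onto graded subspaces. In particular, the left and right annihilators
of a set of homogeneous elements are graded.

\subsection{Induced gradings}

Let $D$ be a graded algebra and let $(a_1,\ldots,a_k)\in G^k$. The grading {\it
induced} by this $k$-tuple on $M_k(F)\otimes D\cong M_k(D)$ is given by
\begin{equation}\label{ind}
\deg(E_{ij}\otimes d)=a_i^{-1}ha_j\qquad(d\in D_h),
\end{equation}
where the $E_{ij}$ are the usual matrix units.

\subsection{Twisted group algebras}

Let $H$ be a subgroup of $G$ and $\sigma:H\times H\to F^\ast$ a map. On a
vector space with basis $\{x_h\mid h\in H\}$ put $x_gx_h=\sigma(g,h)x_{gh}$.
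This product is associative exactly when $\sigma$ is a {\it $2$-cocycle}, that
is,
$$
\sigma(f,g)\sigma(fg,h)=\sigma(g,h)\sigma(f,gh)\qquad(f,g,h\in H).
$$
The resulting algebra is the {\it twisted group algebra} $F^\sigma[H]$, and its
{\it canonical} grading is $\deg x_h=h$. The cocycle identity gives
$\sigma(e,h)=\sigma(h,e)=\sigma(e,e)$, so $\sigma(e,e)^{-1}x_e$ is the unit.
Both $x_hx_{h^{-1}}$ and $x_{h^{-1}}x_h$ are nonzero multiples of it. Hence
$F^\sigma[H]$ is a graded division algebra.

\section{Matrix units and unitarity}\label{s3}

In this section $R$ is a finite-dimensional graded simple algebra over an
arbitrary field, and $V$ is a minimal nonzero graded left ideal of $R$. The
right annihilator of $R$ is a graded ideal, and it differs from $R$ because
$R^2\ne0$. Therefore, for $w\in R$,
\begin{equation}\label{ann}
Rw=0\quad\Longrightarrow\quad w=0.
\end{equation}

\begin{Lemma}\label{L1}
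There are nonzero homogeneous elements $v_1,\ldots,v_k\in V$, $k\ge1$, and
homogeneous elements $u_{ij}\in R$, $1\le i,j\le k$, such that
\begin{enumerate}
\item[\rm(a)] if $r\in R$ and $rv_1=\cdots=rv_k=0$, then $r=0$;
\item[\rm(b)] $u_{ij}v_l=\delta_{jl}v_i$ for all $i,j,l$.
\end{enumerate}
\end{Lemma}

{\em Proof.} The left annihilator of $V$ is a graded ideal. It differs from $R$
by (\ref{ann}), so it is zero. Thus a homogeneous basis of $V$ satisfies (a).
Choose homogeneous $v_1,\ldots,v_k\in V$ satisfying (a) with $k$ as small as
possible. Then $k\ge1$ and no $v_i$ is zero.

The graded left ideal
$$
A_j=\{r\in R\mid rv_l=0\mbox{ for all }l\ne j\}
$$
is nonzero by the minimality of $k$, so $A_jv_j\ne0$ by (a). But $A_jv_j$ is a
graded left ideal contained in $V$. Hence $A_jv_j=V$, and there is
$u_{ij}\in A_j$ with $u_{ij}v_j=v_i$. Since $A_j$ is graded, we may replace
$u_{ij}$ by its component of degree $(\deg v_i)(\deg v_j)^{-1}$.\epf

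\begin{Theorem}\label{T1}
The algebra $R$ has a unit, the elements of Lemma \ref{L1} satisfy
\begin{equation}\label{mu}
u_{ij}u_{lm}=\delta_{jl}u_{im},\qquad u_{11}+\cdots+u_{kk}=1,
\end{equation}
and $D=u_{11}Ru_{11}$ is a graded division algebra.
\end{Theorem}

{\em Proof.} By (a), two elements of $R$ are equal if they act in the same way
on $v_1,\ldots,v_k$. So (b) gives $u_{ij}u_{lm}=\delta_{jl}u_{im}$. The element
$u=u_{11}+\cdots+u_{kk}$ fixes every $v_l$, so for the same reason $ru=r$ for
all $r\in R$. Then $R(ur-r)=0$, and $ur=r$ by (\ref{ann}). Thus $u=1$.

The nonzero homogeneous idempotent $u_{11}$ has degree $e$, so $D$ is a graded
subalgebra with unit $u_{11}$. Let $d\in D$ be nonzero and homogeneous. As
$d=du_{11}$ annihilates $v_2,\ldots,v_k$, we have $dv_1\ne0$. The minimality of
$V$ gives $Rdv_1=V$, so $cdv_1=v_1$ for some $c\in R$. Now $cd$ and $u_{11}$
act in the same way on all the $v_l$, whence $cd=u_{11}$. Therefore
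$u_{11}cu_{11}$ is a left inverse of $d$ in $D$, and in a finite-dimensional
algebra a left inverse is an inverse.\epf

\section{Graded division algebras}\label{s4}

The next result is the only place where $F$ has to be algebraically closed.

\begin{Theorem}\label{T2}
Every finite-dimensional graded division algebra $D$ over an algebraically
closed field $F$ is isomorphic to some $F^\sigma[H]$ with the canonical
grading, where $H$ is a finite subgroup of $G$.
\end{Theorem}

{\em Proof.} A product of invertible elements is nonzero, so the finite
nonempty set $H=\su D$ is closed under multiplication. Hence it is a subgroup.
For each $h\in H$ choose $0\ne x_h\in D_h$. Given $y\in D_h$, let $\lambda$ be
an eigenvalue of left multiplication by $x_h^{-1}y$ on $D$. Then
$y-\lambda x_h=x_h(x_h^{-1}y-\lambda1)$ is homogeneous and not invertible, so
$y=\lambda x_h$. Thus the $x_h$ form a basis of $D$, and
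$x_gx_h=\sigma(g,h)x_{gh}$ with $\sigma(g,h)\in F^\ast$. By associativity,
$\sigma$ is a $2$-cocycle.\epf

\section{Structure of graded simple algebras}\label{s5}

We can now prove Theorem 3 of \cite{BSZ}, without its hypothesis on the
characteristic.

\begin{Theorem}\label{T3}
Let $F$ be an algebraically closed field, $G$ any group and $R$ a
finite-dimensional $G$-graded algebra over $F$. Then $R$ is graded simple if
and only if it is isomorphic, as a graded algebra, to
$$
M_k(F)\otimes F^\sigma[H]\cong M_k(F^\sigma[H])
$$
for some $k\ge1$, some finite subgroup $H$ of $G$ and some $2$-cocycle
$\sigma:H\times H\to F^\ast$, with the grading
$\deg(E_{ij}\otimes x_h)=a_i^{-1}ha_j$ defined by a $k$-tuple
$(a_1,\ldots,a_k)\in G^k$.
\end{Theorem}

{\em Proof.} Let $R$ be graded simple, and take $u_{ij}$ and $D$ from
Theorem \ref{T1}. Define a linear map
$$
\psi:M_k(F)\otimes D\to R,\qquad \psi(E_{ij}\otimes d)=u_{i1}du_{1j}.
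$$
The relations (\ref{mu}) give
$$
(u_{i1}du_{1j})(u_{l1}d'u_{1m})=\delta_{jl}\,u_{i1}dd'u_{1m},\qquad
u_{1l}(u_{i1}du_{1j})u_{m1}=\delta_{li}\delta_{jm}\,d
$$
for $d,d'\in D$, and
$$
r=\sum_{i,j}u_{i1}(u_{1i}ru_{j1})u_{1j}
$$
for $r\in R$, where $u_{1i}ru_{j1}\in D$. These three formulas show, in turn,
that $\psi$ is multiplicative, injective and surjective.

Put $a_i=\deg u_{1i}$. Since $u_{1i}u_{i1}=u_{11}$ has degree $e$, we have
$\deg u_{i1}=a_i^{-1}$. Hence $u_{i1}du_{1j}$ has degree $a_i^{-1}ha_j$ for
$d\in D_h$, and $\psi$ is an isomorphism of graded algebras for the grading
(\ref{ind}). Finally, $D\cong F^\sigma[H]$ by Theorem \ref{T2}.

Conversely, let $D=F^\sigma[H]$ and let $I$ be a nonzero graded ideal of the
unitary algebra $M_k(F)\otimes D$. Take a nonzero homogeneous element
$w=\sum E_{ij}\otimes d_{ij}$ of $I$. By (\ref{ind}) its entries $d_{ij}$ are
homogeneous, so one of them, say $d_{pq}$, is invertible. Then
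$$
1=\sum_{l=1}^k(E_{lp}\otimes d_{pq}^{-1})\,w\,(E_{ql}\otimes1)\in I,
$$
and $I$ is the whole algebra.\epf

{\em Remark.} The same argument proves the graded Wedderburn--Artin theorem in
general: a graded simple ring with the descending chain condition on graded
left ideals is isomorphic to $M_k(D)$, with an induced grading, for a graded
division ring $D$. Finite dimension was used three times in Section \ref{s3}.
First, it provided $V$, as does the chain condition. Second, it provided a
finite family satisfying (a). For this, take a minimal one among the left
annihilators of finite sets of homogeneous elements of $V$; it annihilates $V$
and so is zero. Third, it turned left inverses into inverses. For this, choose
$c$ homogeneous, so that the left inverse of $d$ has a left inverse of its own.
\medskip

Semisimplicity, which is a step in the proof in \cite{BSZ}, now appears as a
consequence.

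\begin{Corollary}\label{C1}
Let $F$ be algebraically closed, and suppose that the order of every finite
subgroup of $G$ is invertible in $F$. Then every finite-dimensional graded
simple algebra over $F$ is semisimple as an ungraded algebra.
\end{Corollary}

{\em Proof.} Maschke's theorem for twisted group algebras \cite[Section 4]{P}
states that $F^\sigma[H]$ is semisimple whenever $H$ is finite and $|H|$ is
invertible in $F$. Then $M_k(F^\sigma[H])$ is semisimple too, and
Theorem \ref{T3} applies.\epf

\end{document}
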